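\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Two interacting particles in a Bernoulli potential]
{Anderson localization for two interacting particles\\ in a Bernoulli potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exponential and strong dynamical localization near the bottom of the spectrum for two particles on $\Z^d$, $d\ge2$, in a Bernoulli random potential. The interaction is any nonnegative potential of finite range. No condition is imposed on its strength, on the strength of the disorder, or on the Bernoulli parameter.
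\end{abstract}
\maketitle

\section{Introduction. The two-particle Hamiltonian with Bernoulli disorder}

\subsection{The model}
Two quantum particles move on $\Z^d$ in a common random potential and repel each other at short distance. Their Hamiltonian on $\ell^2(\Z^d\times\Z^d)$ is
\begin{equation}\label{H}
H=h\otimes1+1\otimes h+U(x_1-x_2),\qquad h=-\Delta+\lambda\omega_x .
\end{equation}
Here $-\Delta\ge0$ is the lattice Laplacian, $\lambda>0$, and the $\omega_x$ take only the values $0$ and $1$. Theorem \ref{main} below says that the low-lying spectrum of $H$ is localized.

For a fixed number of interacting lattice particles, localization was proved by Chulaevsky and Suhov \cite{CS1,CS2} with the multi-scale analysis (MSA) of \cite{FS,DK}, and by Aizenman and Warzel \cite{AW} with fractional moments. Low energies are treated in \cite{E1} on the lattice and in \cite{BCSS,KN,FW} in the continuum. All these papers require the single-site law to be at least log-H\"older continuous.

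For one particle, Bernoulli disorder was handled by Carmona, Klein and Martinelli \cite{CKM} on $\Z$ and by Bourgain and Kenig \cite{BK} on $\mathbb R^d$; see also \cite{GK}. On the lattice, localization near the edge is due to Ding and Smart \cite{DS} for $d=2$, to Li and Zhang \cite{LZ} for $d=3$, and to Li, Liu and Zhang \cite{LLZ} for all $d$.

Interacting particles with Bernoulli couplings were studied by Chulaevsky \cite{C2} for impurity potentials of infinite range, whose tails smooth the disorder, and by Ekanga \cite{E2} in dimension one. As far as we know, localization for the standard model \eqref{H} was open in every dimension $d\ge2$.

\subsection{Basic notation}
We use the max-norm, and $\La_L(x)$ is the cube of radius $L$ about $x$ within the domain under discussion. Two-particle points are written $\bx=(x_1,x_2)$. The first coordinate of a site is its \emph{depth}, and the sites of a given depth form a \emph{layer}. The restriction of $h$ to a set $Q$ is $h_Q=\one_Qh\one_Q$. Unmarked norms are $\ell^2$-norms. Constants $C,c>0$ may change from line to line, and integer parts are omitted.

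\subsection{Interaction and external potential}
We assume:
\begin{enumerate}
\item[\textbf{(I)}] The function $U\colon\Z^d\to[0,\infty)$ has finite support.
\item[\textbf{(E)}] The $\omega_x\in\{0,1\}$ are independent, and $\PP\{\omega_x=1\}=p\in(0,1)$.
\end{enumerate}

\subsection{Main result}
Let $\dist_H(\bx,\by)$ be the Hausdorff distance between $\{x_1,x_2\}$ and $\{y_1,y_2\}$, as in \cite{AW}.

\begin{theorem}\label{main}
Let $d\ge2$ and $\lambda>0$, and assume {\bf(I)} and {\bf(E)}. There are $E^*,m^*,\kappa>0$ such that:
\begin{enumerate}[\rm(i)]
\item Almost surely $[0,E^*]\subset\sigma(H)$, and the spectrum in $[0,E^*]$ is pure point.
\item Almost surely, every eigenfunction $\Psi$ with eigenvalue in $[0,E^*]$ obeys $|\Psi(\bx)|\le C_\Psi e^{-m^*|\bx|}$.
\item For all $\bx,\by$, with the supremum taken over Borel functions,
\[
\mathbb E\sup_{|f|\le1}\bigl|\langle\delta_\bx,f(H)\one_{[0,E^*]}(H)\delta_\by\rangle\bigr|\le Ce^{-\dist_H(\bx,\by)^\kappa}.
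\]
\end{enumerate}
\end{theorem}

\begin{remark}
For even $U$ this covers bosons and fermions. We do not treat three or more particles. The proof uses the fact that a particle far from its only partner obeys a one-particle equation.
\end{remark}

\subsection{On the method}
The difficulty is the Wegner-type bound. We reveal the potential shell by shell and remove resonances one at a time. This strategy, based on Schur complements and the cone property, is due to Imbrie \cite{I} and was developed by Liu, Shi and Zhang \cite{LSZ}. It requires that flipping some $\omega_s$ move a resonant level.

For one particle a flip has rank one, and this is easy. For two particles the effect of a flip is a sum over the states of the second particle, which we call channels. The terms have both signs, because in some channels the flip pushes a level located near $s$ across the energy. For the same reason, the free sites of \cite{BK} are not at our disposal.

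We show that this sum cannot vanish for nearly all potentials. A negative term requires a one-particle resonance near $s$. We cut out a slab containing this resonance and reflect it, so that the same channel now contributes a positive term. We then insert copies of the resonant trap. They are transparent for this channel and opaque for the new negative ones. In the rearranged potential the positive terms dominate, and the rearrangement costs little in probability.

\subsection{Nonsingular points and MSA estimates}
Below, $A$ denotes an operator such as $h_Q-E$ or $H-E$ on a box, cylinder or torus.

\begin{definition}
Let $0<m\le1$. A point $x$ is \emph{$(L,m)$-nonsingular} (NS) for $A$ if, for every function $u$,
\[
|u(x)|\le e^{\sqrt L}\max_{\La_L(x)}|Au|+e^{-mL}\max_{\La_L(x)}|u|.
\]
Otherwise it is \emph{$(L,m)$-singular} (S).
\end{definition}

The induction needs a class of laws slightly larger than {\bf(E)}. Call a layer \emph{special} if its depth lies in a fixed class modulo $3$. A product law is \emph{regular} if $\PP\{\omega_x=1\}$ equals $p$ off the special layers and is at least $p$ on them. For $0\le\theta\le1-p$, let $\PP_\theta$ be the regular law with $\PP\{\omega_x=0\}=\theta$ on all special layers.

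Put $I=[-4d-\lambda,E^*]$ and $m_N(L)=m_N(1+1/\log L)$. Consider two properties.
\begin{enumerate}
\item[$\mathbf S(1,L)$:] For every regular law, $E\in I$, rectangular box $Q$ with all sides at least $L$, and $x\in Q$,
\[\PP\{x\text{ is }(L,m_1(L))\text{-S for }h_Q-E\}\le e^{-L^{\zeta_1}}.\]
\item[$\mathbf S(2,L)$:] For all $\theta$, $E\in[0,E^*]$ and $\bx$,
\[\PP_\theta\{\bx\text{ is }(L,m_2(L))\text{-S for }H-E\}\le e^{-L^{\zeta_2}}.\]
\end{enumerate}

\begin{theorem}\label{msa}
There are positive $E^*,L_0,m_1,m_2,\zeta_1,\zeta_2$ such that $\mathbf S(1,L)$ and $\mathbf S(2,L)$ hold for all $L\ge L_0$.
\end{theorem}

\subsection{Comments on the structure of the paper}
\begin{itemize}
\item Section 2 collects deterministic inequalities.
\item Section 3 reduces Theorem \ref{msa} to a Wegner-type bound.
\item Section 4 reduces that bound to a statement about one shell, and proves it for one particle.
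\item Section 5 develops the cutting and gluing of slabs.
\item Section 6 proves the shell statement for two particles.
\item Section 7 is an appendix deriving Theorem \ref{main} from Theorem \ref{msa}.
\end{itemize}

\section{Resolvent inequalities}

Two facts follow from the definition, for large $L$.
\begin{enumerate}
\item[\textbf{(N1)}] An $(L,m)$-NS point remains $(L,m-1/L)$-NS when $E$ changes by at most $e^{-2L}$.
\item[\textbf{(N2)}] Suppose that $A$ agrees on $\La_{L+1}(x)$ with an invertible $\tilde A$, and $|\tilde A^{-1}(x,y)|\le e^{\sqrt L/2-m|x-y|}$ for all $y$. Then $x$ is $(L,m-L^{-1/2})$-NS.
\end{enumerate}
For (N2), evaluate $\tilde A^{-1}\tilde A(\one_{\La_{L-1}(x)}u)$ at $x$. In the next two lemmas, $m'=m-1/\ell>0$.

\begin{lemma}\label{max}
Let $S\subset\Omega$ be finite sets such that every $y\in\Omega\setminus S$ is $(\ell,m)$-NS and has $\La_\ell(y)\subset\Omega$. Then, for $x\in\Omega$,
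\[
|u(x)|\le\max\Bigl\{e^{2\ell}\max_{y\in\Omega}e^{-m'|x-y|}|Au(y)|,\ \max_{y\in S}e^{-m'|x-y|}|u(y)|\Bigr\}.
\]
In particular, if all points of a finite domain are NS, then $|A^{-1}(x,y)|\le e^{2\ell-m'|x-y|}$.
\end{lemma}

\begin{proof}
Let $y\in\Omega$ maximize $e^{-m'|x-y|}|u(y)|$. If $y\notin S$, then $|u(y)|\le e^{\sqrt\ell}\max_{\La_\ell(y)}|Au|+e^{-1}|u(y)|$.
\end{proof}

\begin{lemma}\label{height}
Let $\|A^{-1}\|_{\infty\to\infty}\le\Gamma$ with $\Gamma\ge1$, and let $\vartheta$ be an integer-valued $1$-Lipschitz function. Suppose that the values of $\vartheta$ at $(\ell,m)$-S points lie in $n$ intervals of total length $k$. If $f=0$ where $\vartheta>1$, then
\[
|A^{-1}f(x)|\le(C\Gamma e^\ell)^{3n+3}e^{k-m'\vartheta(x)}\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $u=A^{-1}f$ and $M(r)=\max_{\vartheta\ge r}|u|$. Suppose that all points with $a<\vartheta<b$ are NS, where $a\ge2$. Put $r=b-\lceil\log(8d\Gamma)/m'\rceil$. If $r>a$, we apply $A^{-1}$ to $A(\one_{\vartheta\ge r}u)$ and then use Lemma \ref{max}:
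\[
M(r)\le4d\Gamma\max_{\vartheta\in\{r-1,r\}}|u|\le4d\Gamma e^{\ell+1-m'(r-a)}M(a)+\tfrac12M(r).
\]
Hence $M(b)\le C\Gamma^2e^{\ell-m'(b-a)}M(a)$. This is trivially true if $r\le a$. Multiply these bounds over the at most $n+1$ gaps between the intervals.
\end{proof}

The next fact is the well-known cone property; see \cite{CrS,I,LZ}.

\begin{lemma}\label{cone}
Let the diagonal of $A$ be bounded by $C$. Fix $x$, $k\ge1$ and a direction of the depth axis. There is a point $y$, lying $k$ or $k+1$ layers ahead of $x$ and at lateral distance at most $k$, such that
\[|u(x)|\le C^k\bigl(|u(y)|+\max|Au|\bigr).\]
The maximum is over the points of $\La_k(x)$ ahead of $x$. The same holds for vector-valued $u$ and an operator-valued diagonal.
\end{lemma}

\begin{proof}
The equation at the next site ahead of $x$ expresses $u(x)$ through values on the next two layers. Iterate.
\end{proof}

\section{The MSA induction scheme}

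We fix
\[
\gamma=\frac1{100d},\quad\zeta_1=\frac\gamma2,\quad\zeta_2=\frac{\gamma\zeta_1}4,\quad\kappa=\frac{\zeta_2^2}6,\quad m_1=\frac{\min(m_0,1)}8,\quad m_2=\frac{m_1}8,
\]
where $e^{-m_0}=1-p\lambda/(4d+\lambda)$. The induction is carried out first for $N=1$ and then for $N=2$. Throughout, $E^*$ is below a small constant depending on $\lambda$. The thresholds meant by ``$L$ large'' do not otherwise depend on $E^*$.

\subsection{The initial step}

\begin{lemma}\label{initial}
There is $L_0$ such that, for every $L_1$ and all sufficiently small $E^*$, both $\mathbf S(1,L)$ and $\mathbf S(2,L)$ hold for $L_0\le L\le L_1$.
\end{lemma}

\begin{proof}
Restrict the operator to the cube of radius $2L$ about the given point, and let $G$ be its Green function. The random walk expansion gives $0\le G(x,y;E)\le G(x,y;0)$ for $E\le0$. Dropping $U$ only increases $G$.

Along a path from $x$ to $y$, some particle visits at least $|x-y|$ distinct sites $s$. Relative to the free weight of the path, each of them contributes a factor at most $(1+\lambda\omega_s/4d)^{-1}$. Thus $\mathbb E\,G(x,y;0)\le CL^2e^{-m_0|x-y|}$.

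By Markov's inequality, with probability at least $1-e^{-L^{1/3}}$ we have $G(x,y;0)\le e^{\sqrt L/2-m_0|x-y|}$ for all $y$. Apply (N2), and then (N1) with $E^*\le e^{-2L_1}$.
\end{proof}

\subsection{Interactive points and sets of singular energies}
As in \cite{CS1,CS2,BCSS}, we treat distant particles through the tensor structure. At scale $L$, call $\bx$ \emph{fully interactive} (FI) if $|x_1-x_2|\le5L$, and \emph{partially interactive} (PI) otherwise.

The \emph{model} of a site $x\in Q$ is $h$ on $Q\cap\La_{2L}(x)$. The model of an FI point is $H$ on $\T\times\T$, where $\T$ is the cube of side $30L$ about $x_1$ with periodic boundary conditions. For a model, let $\cB$ be the set of energies at which the bound
\[|G(x,y;E)|\le e^{\sqrt L/2-m_N|x-y|/2}\quad\text{for all }x,y\]
fails. Energies are taken in $I$ for $N=1$ and in $[0,E^*]$ for $N=2$. Call a set \emph{thin} if it is covered by $L^C$ intervals of length $e^{-L^{\zeta_2/4}}$.

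\begin{lemma}\label{thin}
Assume $\mathbf S(N,\cdot)$ at all scales from $L_0$ on, and let $L$ be large.
\begin{enumerate}[\rm(a)]
\item For each $E$, $\PP\{E\in\cB\}\le e^{-3L^{\zeta_N/3}}$.
\item The set $\cB$ is thin with probability at least $1-e^{-L^\kappa}$.
\item A given thin set meets $\cB$ with probability at most $e^{-L^\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use Lemma \ref{max} with $\ell=\sqrt L/5$. By (a) and Markov's inequality, $|\cB|\le e^{-L^{\zeta_2/3}}$ with the probability claimed in (b). Since $G$ is rational in $E$ of degree at most $L^C$, the set $\cB$ has at most $L^C$ components. For (c), pick one energy in each interval and use (N1) and Lemma \ref{max} with $\ell=L^{\zeta_2/5}$.
\end{proof}

This way of passing from fixed to variable energy follows \cite{ETV,C1}.

Let $\bx$ be PI. Write $\sigma_i$ and $\cB_i$ for the spectrum and the set $\cB$ of the model of $x_i$. The two cubes are disjoint and do not interact. Expanding in the eigenfunctions of the first gives
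\[|G(\bx,\by;E)|\le\max_{E'\in\sigma_1}|G_2(x_2,y_2;E-E')|,\]
and symmetrically. By (N2), $\bx$ is $(L,m_1/3)$-NS unless
\begin{equation}\label{PI}
E\in(\sigma_1+\cB_2)\cup(\cB_1+\sigma_2).
\end{equation}
Once the case $N=1$ is known, independence and Lemma \ref{thin}(a) give, for every regular law,
\begin{equation}\label{PIprob}
\PP\{\bx\text{ is }(L,m_1/3)\text{-S}\}\le e^{-L^{\zeta_1/3}}.
\end{equation}

\subsection{The Wegner-type bound and the inductive step}
From now on $L$ is large and $\ell=L^\gamma$. We assume $\mathbf S(N,L')$ for $L_0\le L'<L$. If $N=2$, we also assume $\mathbf S(1,L')$ for all $L'\ge L_0$.

\begin{theorem}\label{wegner}
In a model of scale $L$, let $\bC$ be a nonempty union of at most $\ell$ cubes of radius $30\ell$. Let $\mathcal G$ be the event that all points outside $\bC$ are $(\ell,m_N)$-NS. Then
\[\PP\bigl(\mathcal G\cap\{\|G(E)\|>e^{L^{1/3}}\}\bigr)\le e^{-L^{1/6}}.\]
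\end{theorem}

\begin{proof}[Proof of Theorem \ref{msa}]
Points that are PI at scale $L$ are covered by \eqref{PIprob}. So consider a model and its $(\ell,m_N(\ell))$-S points. If $N=2$, all of them are FI at scale $\ell$, except with probability $L^Ce^{-\ell^{\zeta_1/3}}$.

Among such points, those whose first particles are more than $20\ell$ apart are singular independently. Hence $\ell$ of them are singular with probability at most $(L^Ce^{-\ell^{\zeta_N}})^\ell\le e^{-\ell}$. Otherwise all singular points lie in one of $L^{C\ell}$ possible sets $\bC$.

By Theorem \ref{wegner}, outside an event of probability $e^{-L^{\zeta_N}}$ we also have $\|G(E)\|\le e^{L^{1/3}}$. Lemma \ref{height} with $\vartheta=|\cdot-x|$ then gives $|G(x,y;E)|\le e^{\sqrt L/2-(m_N(\ell)-1/\ell)|x-y|}$. Since $m_N(\ell)-1/\ell-L^{-1/2}\ge m_N(L)$, property (N2) yields $\mathbf S(N,L)$. Lemma \ref{initial} starts the induction.
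\end{proof}

\section{Reduction to a single shell}

In this section $H$ stands for the model operator, for either value of $N$.

\subsection{Counting resonances}
The particles of the points of $\bC$ occupy $k\le C\ell^2$ depths. The \emph{height} of a site is the distance from its depth to this set. The height of a two-particle point is the larger of its two heights. Put $w=\ell^4$ and $j_*=L^{1/4}$. Let $\chi_j$ be the indicator of the points of height greater than $jw$. \emph{Shell $j$} consists of the sites with height in $(jw,(j+1)w]$.

Condition on the sites of height at most $w$, and fix one compatible $\omega\in\mathcal G$. Put $R=(H+\beta\one_\bC-E)^{-1}$. For $|\beta|\le|\bC|+2$, Lemma \ref{max} gives on $\mathcal G$
\begin{equation}\label{apriori}
\|u\|\le e^{C\ell}\bigl(\|(H+\beta\one_\bC-E)u\|+\|\one_\bC u\|\bigr).
\end{equation}
So $R$ exists for $\beta=i$, hence for all but finitely many $\beta$. The nonzero eigenvalues of $\one_\bC R\one_\bC$ have the form $(\beta-\beta_l)^{-1}$, with at most $|\bC|$ real numbers $\beta_l$. Choose $\beta\in[1,|\bC|+2]$ with $\|\one_\bC R\one_\bC\|\le3$. By \eqref{apriori} and symmetry, $\|R\|\le e^{C\ell}$.

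The same $\beta$ works for every other compatible $\omega'\in\mathcal G$. Indeed, let $(H(\omega')+\beta\one_\bC-E)u=f$. Cut $u$ off at height $w/2$, apply $R(\omega)$, and use Lemma \ref{max}. This gives $\|\one_\bC u\|\le e^{C\ell}\|f\|+e^{-cw}\|\one_\bC u\|$. So $\|R\|\le e^{C\ell}$ throughout $\mathcal G$, and Lemma \ref{max} gives
\begin{equation}\label{coarse}
|R(x,y)|\le e^{C\ell-c\min(|x-y|,w)}\quad\text{if $x$ has height greater than }w.
\end{equation}

On $\ell^2(\bC)$ define, for $1\le j\le j_*$ and a large constant $C_0$,
\[
F=\beta^{-1}-\one_\bC R\one_\bC,\qquad M_j=\one_\bC R\chi_jR\one_\bC+e^{-C_0kjw}.
\]
Then $G(E)=R+R\one_\bC F^{-1}\one_\bC R$. Lemma \ref{max} gives $M_{j+1}\le e^{-cw}M_j$. If $\omega,\omega'\in\mathcal G$ agree up to height $jw$, the resolvent identity gives
\begin{equation}\label{compare}
M_j(\omega')\le e^{C\ell}M_j(\omega),\qquad\pm\bigl(F(\omega)-F(\omega')\bigr)\le e^{C\ell}M_j(\omega).
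\end{equation}

Let $\mathcal N_j$ be the number of eigenvalues of $M_j^{-1/2}FM_j^{-1/2}$ in $[-1,1]$. It equals the number of nonpositive eigenvalues of $F-M_j$ minus the number of negative eigenvalues of $F+M_j$. It is therefore monotone in $M_j$, and so nonincreasing in $j$. If $\|G(E)\|>e^{L^{1/3}}$, then $F$ has an eigenvalue of modulus below $e^{-C_0kj_*w}$, and $\mathcal N_j\ge1$ for all $j$. Set
\[\mathcal S_j=\mathcal G\cap\{\mathcal N_{j-1}=\mathcal N_{j+1}\ge1\}.\]
Call $j$ \emph{wide} if every component of the set of sites of height greater than $jw$ is at least $10w$ layers thick. All but $Ck$ indices are wide.

\begin{theorem}\label{shell}
Let $j$ be wide, and fix the potential up to height $r_0=jw$. Let $\Xi$ be the set of configurations on shell $j$ that extend to an element of $\mathcal S_j$. Then $\PP(\Xi)\le1-\ell^{-d-1}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{wegner}]
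We have $\mathcal N_j\le|\bC|\le C\ell^{2d+1}$. So on the event in question, $\mathcal S_j$ occurs for a run of $j_*\ell^{-2d-3}$ consecutive wide indices. By successive conditioning, this has probability at most $j_*\exp(-j_*\ell^{-3d-4})\le e^{-L^{1/6}}$.
\end{proof}

\subsection{A family of solutions}
Assume $\Xi\ne\varnothing$. For each $\xi\in\Xi$ choose an extension in $\mathcal S_j$, and mark the corresponding objects by $\xi$. Fix $\xi_0\in\Xi$, and put $M=M_{j,\xi_0}$ and $B_\xi=M^{-1/2}F_\xi M^{-1/2}$.

With $\epsilon_0=e^{-cw}$, we have $M_{j+1,\xi}\le\epsilon_0M$ and $M\le\epsilon_0M_{j-1,\xi}$. Hence $B_\xi$ has an eigenvalue of modulus at most $\epsilon_0$, and none with modulus in $(\epsilon_0,1/\epsilon_0]$. Thus $|B_\xi|\le\epsilon_0(1+B_\xi^2)$. Also $\|B_\xi-B_{\xi_0}\|\le e^{C\ell}$ by \eqref{compare}. Let $M^{1/2}v$ be a real unit eigenvector of $B_{\xi_0}$ for a small eigenvalue. Then
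\[|\langle v,F_\xi v\rangle|\le e^{-cw}\quad\text{for all }\xi\in\Xi.\]

Put $\psi_\xi=R_\xi v$. For $\xi=\xi_0$ we have $\|Fv\|\le1$, $(H-E)\psi=\beta Fv$ and $v=\beta(Fv+\one_\bC\psi)$. Any particle reaches two consecutive layers of height greater than $r_0$ within $3kr_0$ steps. So Lemma \ref{cone} gives $\|v\|\le e^{Ckr_0}$, with $C$ independent of $C_0$. Since $\langle v,Mv\rangle=1$, a large $C_0$ forces $\|\chi_j\psi_{\xi_0}\|\ge1/2$. By \eqref{compare} and Lemma \ref{max}, for all $\xi\in\Xi$,
\begin{equation}\label{size}
\|\chi_j\psi_\xi\|\ge e^{-C\ell},\qquad|\psi_\xi|\le e^{C\ell-cr}\ \text{ at height }r_0+r,\ r>0 .
\end{equation}

Now redefine $\psi_\xi$ to be zero above height $r_0+w/2$. Let $V_\xi$ be the part of the potential due to shell $j$. Outside $\bC$ we have $(H_\xi-E)\psi_\xi=O(e^{-cw})$. The resolvent identity gives, for $\xi,\xi'\in\Xi$,
\begin{gather}
\psi_\xi=\psi_{\xi'}+R_\xi(V_{\xi'}-V_\xi)\psi_{\xi'}+O(e^{-cw}),\label{res}\\
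\langle\psi_\xi,(V_{\xi'}-V_\xi)\psi_{\xi'}\rangle=O(e^{-cw}).\label{stall}
\end{gather}

\begin{proof}[Proof of Theorem \ref{shell} for $N=1$]
Let $x^*$ maximize $\chi_j|\psi_{\xi_0}|$. By \eqref{coarse}, \eqref{size} and \eqref{res}, every $\xi\in\Xi$ has $|\psi_\xi(s)|\ge e^{-C\ell}$ at some site $s\in\La_{C\ell}(x^*)$ of the shell. After one cone step we may take $s$ non-special.

Let $\xi'$ be $\xi$ flipped at $s$. If $\xi'\in\Xi$, then \eqref{res} gives $|\psi_{\xi'}(s)|\ge e^{-C\ell}$, contradicting \eqref{stall}. Hence $\PP(\Xi)\le C\ell^d\,\PP(\Xi^c)$.
\end{proof}

\section{Transmission through slabs}

This section is deterministic and concerns one particle at a fixed energy $z\in I$. We work on the cylinder $\Z\times(\Z/W\Z)^{d-1}$. A \emph{slab} is a union of at most $3W$ consecutive layers. We write $\|u\|_r$ for the norm on layer $r$, and $f\cdot u=\sum f(x)u(x)$.

A \emph{system} is an operator $A=h_{\rm slab}-z-i\alpha$, where the \emph{absorption} $\alpha$ takes values in $\{0\}\cup[1,\infty)$. A layer is \emph{absorbing} if $\alpha=1$ on it. If $\alpha\ge1$ on a set $B$, then
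\begin{equation}\label{diss}
\|\one_Bu\|^2\le|\langle u,Au\rangle|,\qquad\|\one_BA^{-1}\one_B\|\le1,
\end{equation}
the latter when $A$ is invertible. A system with an absorbing end layer is invertible, since a null vector vanishes on that layer and hence everywhere.

\subsection{Cuts and artificial potentials}

\begin{lemma}\label{cut}
Let $A$ have $\alpha\le1$. Let $A_r$ be its restriction to depths at most $r$, with layer $r$ made absorbing. Let $f,f'$ be supported at depths at most $r$, and let $Au=f$. Then
\[
\|A_r^{-1}f\|_r\le C(\|u\|_r+\|u\|_{r+1}),\quad
|f'\cdot(u-A_r^{-1}f)|\le C\|A_r^{-1}f'\|_r(\|u\|_r+\|u\|_{r+1}).
\]
In particular, $|f'\cdot(A_{r+1}^{-1}-A_r^{-1})f|\le C\|A_r^{-1}f'\|_r\|A_{r+1}^{-1}f\|_{r+1}$.
\end{lemma}

\begin{proof}
The restriction of $u$ solves $A_ru=f+g$, with $g$ supported on layer $r$ and $\|g\|\le C(\|u\|_r+\|u\|_{r+1})$. Use \eqref{diss} and the symmetry of $A_r$. For $A=A_{r+1}$, the equation on the last layer gives $\|u\|_r\le C\|u\|_{r+1}$.
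\end{proof}

\begin{lemma}\label{det}
For $\tau\in\mathbb C^B$, let $A_\tau$ be the system $A$ with its potential and absorption on $B$ replaced by $\tau$. Suppose $\operatorname{Im}\tau_x\le-1$ and $|\tau_x|\le\Theta$ on $B$. If $A_\tau$ and all $A_\sigma$, $\sigma\in\{0,\lambda\}^B$, are invertible, then
\[A_\tau^{-1}=\sum_\sigma c_\sigma A_\sigma^{-1},\qquad\sum_\sigma|c_\sigma|\le(C\Theta)^{2|B|}.\]
\end{lemma}

\begin{proof}
The adjugate of $A_\tau$ is affine in each $\tau_x$. So it is a combination of the adjugates of the $A_\sigma$, with coefficients at most $(C\Theta)^{|B|}$. By \eqref{diss}, the ratio $\det A_\sigma/\det A_\tau=\det(1+(\sigma-\tau)\one_BA_\tau^{-1}\one_B)$ has modulus at most $(C\Theta)^{|B|}$.
\end{proof}

\begin{lemma}\label{patch}
Suppose that a system $A$ has at most $k$ singular values below $1/\Gamma$, where $\Gamma\ge1$. Then every layer $\Sigma$ contains a set $B$, $|B|\le k$, such that
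\[\|\one_\Sigma u\|\le27|\Sigma|^2\Gamma^2\|f\|\]
whenever $f=(A-i\one_B)u$ is supported in $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the span of the corresponding right singular vectors. Take a basis of $\one_\Sigma\mathcal X$, and let $B$ index a maximal-size minor of largest modulus. By Cramer's rule, $\|\one_\Sigma v\|\le|\Sigma|\,\|\one_Bv\|$ for $v\in\mathcal X$. Since $\dist(u,\mathcal X)\le\Gamma(\|f\|+\|\one_Bu\|)$, we get $\|\one_\Sigma u\|\le3|\Sigma|\Gamma(\|f\|+\|\one_Bu\|)$. Finally, $\|\one_Bu\|^2\le\|\one_\Sigma u\|\|f\|$ by \eqref{diss}.
\end{proof}

\subsection{Gluing}
Let $\rho_0\ge(\log W)^2$ be large, and put $\rho_1=\rho_0^2$ and $K=e^{4\rho_0}$. From now on, a \emph{singular site} of a slab or box is a $(\rho_0,m_1/3)$-S site for the operator without absorption. If $S$ is the set of singular sites and $\alpha\le1$, then Lemma \ref{max} and \eqref{diss} give
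\begin{equation}\label{K3}
\|u\|\le K^3(\|Au\|+\|\one_Su\|).
\end{equation}
So $A$ has at most $|S|$ singular values below $K^{-3}$. With $\Gamma=K^3$, the constant in Lemma \ref{patch} is at most $K^7$.

Call an end layer of an invertible system \emph{quiet} if, for $x,y$ in that layer,
\[|A^{-1}(x,y)|\le Ke^{-c|x-y|}+e^{-c\rho_1}.\]
A \emph{spacer} is a slab without singular sites, of thickness between $\rho_1$ and $\rho_1+2$.

\begin{lemma}\label{pad}
Let $A$ have $\alpha\le1$ and an absorbing last layer $r$, and let $f$ be supported in its slab. Remove the absorption from layer $r$ and attach a spacer behind it. Suppose that the enlarged slab has at most $k$ singular sites.

Then absorption $1$ can be placed on at most $k$ sites of layer $r$ so that the new system $A'$ is invertible and its last layer $r'$ is quiet. Moreover,
\[\|A'^{-1}f\|_{r'}\ge C^{-\rho_1}\|A^{-1}f\|_r .\]
\end{lemma}

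\begin{proof}
Apply Lemma \ref{patch} to layer $r$. A null vector of $A'$ vanishes on that layer, hence on the spacer, hence everywhere. On layer $r'$, the matrix $A'^{-1}$ is the Green function of the spacer plus a term that crosses the spacer twice. That term is at most $K^{10}e^{-2c\rho_1}$. The lower bound follows from Lemmas \ref{cut} and \ref{cone}.
\end{proof}

\begin{lemma}\label{junction}
Let $A$ have $\alpha\le1$ and at most $k$ singular sites. Suppose that a layer $\Sigma$ splits $A$ into invertible systems $A_-$ and $A_+$ whose layers next to $\Sigma$ are quiet. Let $f_\pm$ be supported on $\Sigma$ and the corresponding side. Let $u_\pm$ be $f_\pm|_\Sigma$ plus the values of $A_\pm^{-1}f_\pm$ on the adjacent layer. Suppose that some $y\in\Sigma$ satisfies $|u_\pm(y)|\ge K^{-7}\|u_\pm\|$ for both signs.

Then there are invertible $A'$ and $A''$ with
\[
|A'^{-1}f_+(y)|\ge K^{-C}\|u_+\|,\qquad|f_+\cdot A''^{-1}f_-|\ge K^{-C}\|u_-\|\|u_+\|.
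\]
Each differs from $A$ on at most $k+2(3\rho_1)^d$ sites of $\Sigma$, by diagonal terms of modulus at most $K^C$ and imaginary part at most $-1$.
\end{lemma}

\begin{proof}
Let $\Gamma=K^7$, $\Theta=\Gamma^5$ and $Q=\Sigma\cap\La_{\rho_1}(y)$. The operator $A-i\Theta\one_Q$ has at most $k+|Q|$ singular values below $K^{-3}$. Lemma \ref{patch} turns it into an invertible $A'$ with $\|\one_\Sigma A'^{-1}\one_\Sigma\|\le\Gamma$.

The function $v=\one_\Sigma A'^{-1}f_\pm$ satisfies
\[(A_\Sigma-g_--g_+-i\Theta\one_Q)v=u_\pm,\]
where $\|A_\Sigma\|\le C$ and $g_\pm$ are the two quiet Green matrices. Hence $\|v\|\le\Gamma\|u_\pm\|$ and $\Theta\|\one_Qv\|\le4\Gamma^2\|u_\pm\|$. The equation at $y$ gives
\[
\Theta|v(y)|\ge|u_\pm(y)|-3\Gamma\|\one_Qv\|-e^{-c\rho_1}\|v\|\ge\|u_\pm\|/(2\Gamma).
\]
The derivative of $f_+\cdot A'^{-1}f_-$ with respect to the potential at $y$ is $-A'^{-1}f_+(y)\,A'^{-1}f_-(y)$. Cauchy's estimate on a circle of radius $1$ produces $A''$.
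\end{proof}

\subsection{Transparent cells}
The next lemma is a form of resonant tunnelling. Let $\varepsilon>0$ be a small constant, $\rho_0^3\le\rho\le W/8$ and $\delta=e^{-\varepsilon\rho}$. Put $D=c_0\varepsilon\rho$, where $c_0=c_0(d,\lambda)>0$ is small.

\begin{lemma}\label{cell}
Suppose that all singular sites of all slabs of thickness at least $\rho_0$ within $[-2\rho,2\rho]$ lie in $\La_{4\rho_0}(0)$. Let $\phi$ be supported in $\La_\rho(0)$, with $\max_{\La_{4\rho_0}(0)}|\phi|=1$ and $\|(h-z)\phi\|\le\delta^{0.9}$.

Then for some $r\in[-D/2,2\rho]$, the slab $[-D,r]$ with both end layers absorbing has a Green function entry of modulus at least $K^{-3}$ between its end layers.
\end{lemma}

\begin{proof}
Call this system $A_r$, and let $g_r$ be the block of $A_r^{-1}$ on layer $-D$. By Lemma \ref{cone}, $\varphi:=\|\phi\|_{-D-1}+\|\phi\|_{-D}\ge\delta^{1/5}$.

If $f$ is a unit vector on layer $-D$, then $A_r^{-1}f$ is bounded by $C$ on the first two layers. It is therefore bounded by $C^{D+4\rho_0}$ on $\La_{4\rho_0}(0)$. By \eqref{K3}, $\|A_r^{-1}f\|\le\delta^{-1/4}$.

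The restriction of $\phi$ solves $A_{2\rho}\phi=f+O(\delta^{0.9})$, with $f$ on layer $-D$ and $\|f\|\le\varphi$. By the last bound and symmetry, $\phi=g_{2\rho}f+O(\delta^{0.6})$ on that layer.

Let $u$ equal $\phi$ at depths below $-D$, and $A_{-D/2}^{-1}f$ on $[-D,-D/2]$. Consider the slab $[-2\rho,-D/2]$ with only its last layer absorbing. There $u$ solves the homogeneous equation, up to an error $C\|g_{2\rho}-g_{-D/2}\|\varphi+C\delta^{0.6}$. This slab has no singular sites, so \eqref{K3} forces $\|g_{2\rho}-g_{-D/2}\|\ge cK^{-3}$. Now telescope in $r$ and use the last bound of Lemma \ref{cut}.
\end{proof}

\section{A single shell for two particles}

We prove Theorem \ref{shell} for $N=2$ and the law $\PP_\theta$. Suppose, to the contrary, that $\PP(\Xi)>1-\ell^{-d-1}$. We use the scales
\begin{gather*}
t=(\log L)^{3/\zeta_2},\qquad T=t^2,\qquad W=12T^4,\\
\rho_0=(\log W)^{2/\kappa},\qquad k_*=\rho_0^{C_1},\qquad\rho=k_*^{5/\zeta_1},
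\end{gather*}
and $\rho_1,K,\delta,D$ as in Section 5. The constant $\varepsilon$ is chosen first, then a large integer $n$, then $C_1=C_1(n)$; finally $L\to\infty$. Note that $\rho$ is a power of $\log\log L$.

We write $\eta$ for any quantity bounded by $e^{-cW}$. Factors $L^C$, $e^{CT}$ and $e^{C\sqrt W}$ are absorbed in $\eta$.

Let $J_x\psi=(\psi(x,\cdot),\psi(\cdot,x))\in\ell^2(\T)\oplus\ell^2(\T)$. Raising $\omega_s$ adds $\lambda J_s^*J_s$ to $H$. Put $\mu_\xi(x)=\|J_x\psi_\xi\|$. Lemma \ref{cone} applies to $\mu_\xi$ in the shell.

\subsection{Decay at scale $t$}
Let $\mathcal A$ be the set of sites with height in $(r_0+10\ell^2,r_0+3w/4]$. We claim that, outside a set of $\xi$ of probability $1/L$,
\begin{equation}\label{fine}
|R_\xi(\bx,\by)|\le e^{3t-c|x_i-y_i|}+e^{-c\ell^2}
\end{equation}
whenever $\by$ has height in $(r_0,r_0+w/2]$ and $x_i$ or $y_i$ lies in $\mathcal A$.

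By \eqref{coarse} and symmetry, it suffices to treat $x_i\in\mathcal A$, $\bx$ of height at most $r_0+3w/4$, and arbitrary $\by$. There are two cases.
\begin{itemize}
\item The other particle of $\bx$ has height greater than $r_0+3\ell^2$. Then apply $\mathbf S(2,t)$ and Lemma \ref{max} in $\La_{\ell^2}(\bx)$.
\item Otherwise $\La_{\ell^2}(\bx)$ is a product of two distant cubes. Condition on the second, and apply $\mathbf S(1,t)$ in $\La_{\ell^2}(x_i)$ at the energies $E-E'$, where $E'$ runs over the spectrum of the second cube. This bounds the Green function of the product. By \eqref{coarse}, that function differs from $R_\xi(\cdot,\bx)$ by $O(e^{-c\ell^2})$.
\end{itemize}
The total failure probability is at most $L^Ce^{-t^{\zeta_2}}$, which proves the claim.

Let $\Xi'$ be the part of $\Xi$ where \eqref{fine} holds. Fix the potential up to height $r_0+\ell^3$ so that $\Xi'$ has conditional probability at least $1-1/\ell$. The remaining sites of the shell are called \emph{open}.

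For one $\xi\in\Xi'$, let $\mu_*=\mu_\xi(x^*)$ be the maximum of $\mu_\xi$ over open sites. By \eqref{size} and Lemma \ref{cone}, $\mu_*\ge e^{-C\ell^3}$, and $x^*$ has height at most $r_0+C\ell^3$. Orient the depth axis so that height increases with depth near $x^*$. Using \eqref{res} in both directions, together with \eqref{fine}, we find that every $\xi\in\Xi'$ satisfies
\begin{equation}\label{peak}
\mu_\xi\le e^{Ct}\mu_*\ \text{ on open sites},\qquad\max_{\La_{Ct}(x^*)}\mu_\xi\ge e^{-Ct}\mu_* .
\end{equation}

Below, $R_\xi$ is applied only to functions supported at heights in $(r_0,r_0+w/2]$. By \eqref{coarse}, the results are negligible above height $r_0+3w/4$. So in the equations they satisfy, we may set $\omega=1$ beyond the shell. We do so.

\subsection{Positivity inside a barrier}

\begin{lemma}\label{barrier}
Let $s$ be open, $\varrho\le T$, and $\omega=1$ on the special layers in $\La_{\varrho+1}(s)$. Suppose that $(H-E)u=J_s^*\Phi+g$ on $\mathcal O=\{\bx:\min_i|x_i-s|\le\varrho\}$. Then
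\[J_su=\mathsf S\Phi+O(e^{-c\varrho}\|u\|+\|g\|),\qquad0\le\mathsf S\le C .\]
\end{lemma}

\begin{proof}
Each site of $\La_\varrho(s)$ is within one step of a site with $\omega=1$. So $h\ge c\one_{\La_\varrho(s)}$, and $H_{\mathcal O}-E\ge c/2$ for small $E^*$. Take $\mathsf S=J_s(H_{\mathcal O}-E)^{-1}J_s^*$. The boundary term is controlled by the Combes--Thomas bound \cite{CT}, which here reads $\|\one_X(H_{\mathcal O}-E)^{-1}\one_Y\|\le Ce^{-c\dist(X,Y)}$.
\end{proof}

This settles the case $\theta\le W^{-3d}$. In that case some $\xi\in\Xi'$ has no zero at open special sites of $\La_W(x^*)$, and stays in $\Xi'$ after any one flip at an open non-special site there. By \eqref{peak} and Lemma \ref{cone}, there is a non-special $s$, about $2T$ layers beyond $x^*$, with $\mu_\xi(s)\ge e^{-CT}\mu_*$.

Let $\psi,\psi'$ correspond to $\omega_s=0,1$, and put $\Phi=J_s\psi'$. By \eqref{res}, \eqref{fine} and Lemma \ref{barrier} with $\varrho=T$,
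\[J_s\psi=(1+\lambda\mathsf S)\Phi+O(e^{-cT}\|\Phi\|+e^{-cw}).\]
Hence $\langle\Phi,J_s\psi\rangle\ge e^{-CT}\mu_*^2$, which contradicts \eqref{stall}. From now on, $\theta>W^{-3d}$.

\subsection{Rearrangements}
Take the following independent samples of $\PP_\theta$:
\begin{itemize}
\item a sample $\xi^0$ on the open sites, and a sample $\omega^\sharp$ on $\T$;
\item $5n$ \emph{fresh} samples on the slab $[-W,W]$ of the cylinder;
\item a sample on $(\Z/W\Z)^d$, called the \emph{catalogue} and viewed as a periodic potential on the cylinder.
\end{itemize}
The variable of each catalogue site also includes an independent mark, uniform in $[0,1]$.

A \emph{barrier} is a cube of radius $8\rho$ in the catalogue, modified as follows. A zero at a special site $x$ is changed to $1$ unless its mark is at most $e^{-d_x/\sqrt\rho}$, where $d_x$ is the distance from $x$ to the complement of the cube. A \emph{version} of the catalogue has at most two barriers. In each of them, one non-special site may be given a prescribed value. A version with at most one barrier is \emph{simple}.

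Let $y_0\in\La_{W^3}(x^*)$ lie at least $2W$ layers beyond $x^*$, and take it as the origin. Let $Z$ consist of the sites of $\La_{W^3}(0)$ with depth in $[-W,W]$. A \emph{window} consists of the sites of $Z$ whose lateral coordinates lie in a cube of side $W$ with centre $y^*$, $|y^*|\le W^{3/2}$. We identify a window with a slab of the cylinder.

\begin{definition}
A \emph{rearrangement} agrees with $\xi^0$ except in one window, at depths $1,\dots,r_1$ with $W/5\le r_1\le W$. There it consists of at most $5n$ consecutive slabs, called blocks.
\begin{enumerate}[(a)]
\item The last block, or \emph{main block}, is a slab of a version, of thickness at most $2W/3$, possibly reflected in depth.
\item The other blocks are slabs of distinct fresh samples. In at most $n$ of these samples, a cube of radius $\rho$ has been overwritten by a cube of a version.
\item Blocks containing catalogue variables are at least $\rho_1$ apart. All translations and reflections respect the special layers.
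\item Finally, at most $k_*$ sites of the blocks, called \emph{defects}, are given prescribed values.
\end{enumerate}
\end{definition}

There are at most $W^{Ck_*}\le e^\rho$ choices of these data. For each choice, all but $Cn\rho^d$ sites carry distinct independent variables with the right law. So the rearrangement has density at most $e^{\rho^{d+1}}$ with respect to $\PP_\theta$.

The \emph{cylinder operator} of a rearrangement is $h$ on the slab $[-W/4,r_1]$ of its window. For $\xi^0$ we take any window and $r_1=W/4$. The \emph{catalogue operator} at $s$ is $h$, for some version, on the layers within $W/4$ of $s$.

Let $h^\sharp$ be the one-particle operator on $\T$ for $\xi^0$, with the potential in $Z$ replaced by $\omega^\sharp$. Choose a real orthonormal eigenbasis in each summand of $h^\sharp\oplus h^\sharp$. Its elements $\varphi_b$, with eigenvalues $E_b$, are the \emph{channels}. Put
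\[z_b=E-E_b\in I,\qquad\psi_b(x)=\langle\varphi_b,J_x\psi\rangle .\]

\begin{lemma}\label{events}
With positive probability the following hold for all choices of the data, including $y_0$.
\begin{enumerate}[\rm(P1)]
\item $\xi^0$ and all rearrangements lie in $\Xi'$.
\item At every $z_b$, the Green functions of all cylinder and catalogue operators are bounded by $e^{3t-c|x-y|}$.
\item If two sites are singular at the same $z\in I$, then their $2\rho_0$-neighbourhoods share a variable. The sites may be taken in cubes $\La_{T/20}(s)$, $\La_{T/10}(s)$ of versions. They may also be taken in slabs, at least $\rho_0$ thick, of versions, of the samples in {\rm(b)}, or of windows of $\xi^0$ and of defect-free rearrangements.
\item Let $z\in I$ be within $\delta$ of the spectrum of a version on some $\La_{T/20}(s)$. Then $h^\sharp$ has no singular site at energy $E-z$ within distance $W/2$ of $Z$.
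\item Let $E'$ be an eigenvalue of a version on $\La_{T/20}(s)$. Let $E''$ be an eigenvalue of a rearrangement on a slab of its window, or on a box in $\La_{2W^3}(0)$ with a cube removed. Suppose that this set carries no variable of $\La_{T/20}(s)$. Then no $z\in I$ is within $e^{-\sqrt\rho}$ of both $E'$ and $E''$, or of both $E'$ and $E-E''$.
\item In every version, all points of every $\La_{T/2}(s)\times\La_{T/2}(s)$ are $(\rho_0,m_2)$-NS for $H-E$.
\item In every barrier, $\omega=1$ on the special layers of the concentric cube of radius $7\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each property fails with probability $o(1)$.

For (P1), the bound is $e^{\rho+\rho^{d+1}}/\ell$. For (P2), the $z_b$ are independent of the variables in these operators. So $\mathbf S(1,t)$ and Lemma \ref{max} give the bound $L^Ce^{\rho+\rho^{d+1}}e^{-t^{\zeta_1}}$.

In (P3)--(P6), a prescribed non-special site changes probabilities by a bounded factor. Apart from that, versions have regular laws. By (c), so do all the neighbourhoods in (P3).

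There are $W^{Cn}$ pairs of neighbourhoods in (P3). By Lemma \ref{thin}(b),(c), an independent pair has a common singular energy with probability at most $2e^{-\rho_0^\kappa}=2e^{-(\log W)^2}$.

In (P4) the eigenvalues are at least $cT^{-2}$, so $z>0$ and $E-z\in I$. Condition on the catalogue and use Lemma \ref{thin}(c) for each eigenvalue.

For (P5), condition on $E''$, and use $\mathbf S(1,\sqrt\rho/3)$ and Lemma \ref{max} in $\La_{T/20}(s)$. The total bound is $W^{Ck_*}e^{-ck_*^{5/2}}$.

For PI points in (P6), use \eqref{PIprob}. Near an FI point, the probability of a zero at a special site varies by a factor at most $1+C\rho_0/\sqrt\rho$. So the local law has density at most $2$ with respect to some $\PP_{\theta'}$, and $\mathbf S(2,\rho_0)$ applies.

Finally, (P7) holds if all marks exceed $e^{-\sqrt\rho}$.
\end{proof}

Fix such an outcome. The rest of the argument is deterministic.

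Write $\psi^0,\mu^0$ for the functions attached to $\xi^0$. Let $y_0$ maximize $\mu^0(x)e^{-|x-x^*|/W}$ over the sites of $\La_{W^4}(x^*)$ at least $2W$ layers beyond $x^*$. By \eqref{peak} and Lemma \ref{cone}, $\mu^0(y_0)\ge e^{-CW}\mu_*$ and $|y_0-x^*|\le CW^2$. Divide all $\psi_\xi$ by $\mu^0(y_0)$. Then
\begin{equation}\label{norm}
\mu^0(0)=1,\qquad\mu^0(x)\le e^{|x|/W}\ \text{ for $x\in Z$ of depth at least }0.
\end{equation}
The errors in \eqref{res} and \eqref{stall} are now $O(\eta)$.

\subsection{Active channels}

\begin{definition}
A channel $b$ is \emph{active at} a catalogue site $s$ if, for some simple version, both $\La_{T/20}(s)$ and $\La_{T/10}(s)$ have an eigenvalue within $\delta$ of $z_b$. It is \emph{active} if it is active at some site.
\end{definition}

Let $b$ be active at $s$. By Lemma \ref{max}, $\La_{T/20}(s)$ contains a site $o$ that is singular at $z_b$. We note three consequences.
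\begin{enumerate}[({A}1)]
\item By (P3), every singular site at $z_b$ is within $2\rho_0$ of a variable of $\La_{2\rho_0}(o)$, or within $\rho_0$ of a defect.
\item By (P4) and Lemma \ref{max}, $\varphi_b=O(\eta)$ within distance $W/4$ of $Z$.
\item Normalize the resonant eigenfunction of $\La_{T/10}(s)$ to have maximum $1$. By Lemma \ref{max}, it is bounded by $\max(K\delta,e^{-c(|x-o|-4\rho_0)})$. Cut it off outside $\La_\rho(o)$, and copy this cube into a fresh sample. For small $\varepsilon$, the hypotheses of Lemma \ref{cell} then hold at $z=z_b$.
\end{enumerate}
If instead one of the two cubes has no eigenvalue within $\delta$ of $z\in I$, then its Green function obeys
\begin{equation}\label{inactive}
|G(x,y;z)|\le\delta^{-7}e^{-c|x-y|}.
\end{equation}
This follows from Lemma \ref{height} with one interval, because by (P3) the singular sites of the cube lie within $4\rho_0$ of each other.

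For active $b$, let
\[\nu_b=\max|\psi^0_b(y)|e^{-2|y|/W},\]
where $y$ runs over layers $0$ and $1$ of $Z$. Let $y_b$ be a maximizer. By \eqref{norm}, $\nu_b\le e^{-|y_b|/W}$.

In a window, let $f_b$ be the restriction of $[h,\one_{\rm depth\ge1}]\psi_b^0$. It is supported on layers $0$ and $1$, and $|f_b|\le Ce^{2|y^*|/W}\nu_b$. Let $g_b$ be the Green function of the cylinder operator at $z_b$. Call a site \emph{interior} if it has depth at least $1$ and is at least $W/20$ from the lateral boundary and the ends of the slab.

\begin{lemma}\label{model}
For $\xi^0$ or any rearrangement, $b$ active and $x$ interior, $\psi_b(x)=g_bf_b(x)+O(\eta)$.
\end{lemma}

\begin{proof}
By \eqref{res}, \eqref{fine} and \eqref{norm}, $\|J_x(\psi-\psi^0)\|\le e^{3\sqrt W}$ in the window. Project the equations for $\psi-\psi^0$ and for $\psi^0$ onto $\varphi_b$. By (A2), the interaction and the second particle's potential in $Z$ contribute $O(\eta)$.

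Hence $u=\psi_b-\one_{\rm depth\le0}\psi^0_b$ satisfies $(h-z_b)u=f_b+O(\eta)$, except at the lateral boundary and the ends. Apply $g_b$ and (P2).
\end{proof}

\subsection{The effect of a flip}
An interior site $x$ is a \emph{test site} if $\La_{T/2}(x)$ lies in the main block, agrees with a simple version, and carries variables used nowhere else. Let $P$ be the projection onto the channels active at $x$, and $P^\perp=1-P$.

\begin{lemma}\label{rest}
Let $x$ be a test site and $y\in\La_{20\rho}(x)$. Let $\Phi$ lie in the first summand and be supported at heights at most $r_0+w/2$. Then
\[
RJ_y^*\Phi=\sum_{b\text{ active at }x}\Phi_b\,(\one_{\La_{W/30}(x)}g_b\delta_y)\otimes\varphi_b+u^\perp+O(\eta\|\Phi\|),
\]
where $\Phi_b=\langle\varphi_b,\Phi\rangle$ and, for all $x'$,
\[\|u^\perp(x',\cdot)\|\le(\delta^{-8}e^{-c|x'-y|}+e^{-cT})\|P^\perp\Phi\|.\]
The same holds in the second summand with the particles exchanged.
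\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be the neighbourhoods of $Z$ of width $W/8$ and $W/4$. Split $\Phi=\Phi^1+\Phi^2+\Phi^3$ according to the sets $\La_{T/4}(x)$, $Y\setminus\La_{T/4}(x)$ and $\T\setminus Y$. By (A2), $P\Phi^3=P\Phi$, and the norms of $\Phi^1$, $\Phi^2$, $P^\perp\Phi^3$ are at most $3\|P^\perp\Phi\|$, all up to $\eta\|\Phi\|$. Put $u^l=RJ_y^*\Phi^l$.

By \eqref{fine}, $u^1=O(e^{-cT}\|\Phi^1\|)$ outside $\La_{T/3}(x)\times\La_{T/3}(x)$. Inside, (P6) and Lemma \ref{max} give the required bound.

Similarly, $u^2=O(e^{-cT}\|\Phi^2\|)$ outside $\La_{T/20}(x)\times(Y'\setminus\La_{T/8}(x))$. On this product there is no interaction. Expand in the eigenfunctions of the second factor. By (P5), the bound \eqref{inactive} applies to each term.

Finally, $u^3=O(\eta\|\Phi\|)$ where $x_2\in Z$ or $|x_1-y|>W/40$. So its component in any channel $b$ solves $(h-z_b)u^3_b=\Phi^3_b\delta_y+O(\eta\|\Phi\|)$. Thus $u^3_b=\Phi^3_bg_b\delta_y+O(\eta\|\Phi\|)$. If $b$ is not active at $x$, then by (P2) the function $g_b\delta_y$ is within $e^{-cT}$ of a Green function obeying \eqref{inactive}.
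\end{proof}

\begin{lemma}\label{balance}
Let $s$ be a non-special test site such that $\La_{\rho+1}(s)$ lies in the inner cube {\rm(P7)} of a barrier with no other prescribed site. Let $\psi,\psi'$ correspond to $\omega_s=0,1$. Then
\[
\|P^\perp J_s\psi\|^2+\|P^\perp J_s\psi'\|^2\le C\sum_{b\text{ active at }s}|\psi_b(s)\psi'_b(s)|+\eta .
\]
\end{lemma}

\begin{proof}
Put $\Phi=J_s\psi'$. By \eqref{res}, $J_s\psi=\Phi+\lambda J_sRJ_s^*\Phi+O(\eta)$. Apply Lemma \ref{rest} to both summands of $\Phi$.

By (A2), $H-E$ maps the sum over active channels to $J_s^*P\Phi+O(\eta)$, and $P^\perp J_s$ maps it to $O(\eta)$. Hence $(H-E)u^\perp=J_s^*P^\perp\Phi+O(\eta)$. Also $\|u^\perp\|\le\delta^{-9}\|P^\perp\Phi\|$. Lemma \ref{barrier} gives
\[
P^\perp J_s\psi=(1+\lambda P^\perp\mathsf S)P^\perp\Phi+O(e^{-c\rho}\delta^{-9}\|P^\perp\Phi\|+\eta).
\]
For small $\varepsilon$, it follows that $\langle P^\perp\Phi,J_s\psi\rangle\ge\frac12\|P^\perp\Phi\|^2-\eta$ and $\|P^\perp J_s\psi\|\le C\|P^\perp\Phi\|+\eta$. But $\langle\Phi,J_s\psi\rangle=O(\eta)$ by \eqref{stall}.
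\end{proof}

By the \emph{barrier in front of $x$} we mean the one whose first face is centred at $x$. Starting from any point of $\La_\rho(x)$, apply Lemma \ref{cone} over $4\rho$ layers, with one more step if needed. This leads to a non-special site $s$ with $\La_{\rho+1}(s)$ in the inner cube, at a loss of $e^{-C\rho}$.

\begin{lemma}\label{exists}
Some active channel has $\nu_b\ge e^{-CT}$.
\end{lemma}

\begin{proof}
Take the rearrangement with $y^*=0$ and a single block $[1,W/4]$ from the unmodified catalogue. As in \eqref{peak}, its function $\mu$ is at most $e^{Ct}$ on the block, and at least $e^{-Ct}$ somewhere in $\La_{Ct}(0)$. Let $x$ maximize $\mu(x)e^{-|x|/\rho}$ over the sites of the block with depth at least $T$. By Lemma \ref{cone}, $\mu(x)\ge e^{-CT}$ and $|x|\le CT\rho$. So $x$ is a test site.

Insert the barrier in front of $x$, and call the new functions $\psi',\mu'$. On the barrier, $\mu\le C\mu(x)$.

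Suppose that all active channels have $\nu_b\le e^{-C'T}$, with $C'$ large. By Lemma \ref{model}, the active parts of $J_y\psi$ and $J_y\psi'$ are at most $e^{-T}\mu(x)$ at interior sites. Pair \eqref{res} with $J_y^*J_y\psi'$ and use Lemma \ref{rest}. This gives $\mu'\le\delta^{-10}\mu(x)$ on the barrier.

Next pair \eqref{res} with $J_x^*J_x\psi$. Split $u^\perp$ according to whether the particle that started at $x$ is in $\La_\rho(x)$. This gives
\[
\mu(x)\le\delta^{-10}\max_{\La_\rho(x)}\mu'+\delta^{-20}e^{-c\rho}\mu(x).
\]
For small $\varepsilon$ the last term is absorbed. We thus find $s$ as in Lemma \ref{balance} with $\mu'(s)\ge e^{-C\rho}\mu(x)$. That lemma gives $\mu'(s)\le Ce^{-T}\mu(x)$, a contradiction.
\end{proof}

\subsection{Reflection of the resonant slab}
Let $b$ be active. Make the following choices:
\begin{itemize}
\item a site $s$ at which $b$ is active;
\item a simple version whose barrier, if any, contains $s$;
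\item an orientation of the depth axis, with depth measured from $s$;
\item a site $a$ of depth $-T$ or $-T-1$, and $r\in[-1,W/4-1]$.
\end{itemize}
Let $A_r$ be the system at energy $z_b$ on the slab $[-W/4,r]$ of this version, with layer $r$ absorbing. Define $\tau_b$ as the maximum of $\|A_r^{-1}\delta_a\|_r$ over all these choices.

\begin{lemma}\label{tau}
We have $e^{-CT}\le\tau_b\le e^{Ct}$. Let $s,a$ be as above. Let $G,G'$ be the catalogue Green functions at $z_b$ for two such versions that differ only at $s$. Then
\[|G(s,a)G'(s,a)|\le CW\tau_b^2+\eta .\]
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{cut} and (P2). For the lower bound, take $a$ of depth $-T$ and $u=A_0^{-1}\delta_a$. By (A1), the slab $[-W/4,-T-1]$ has no singular sites, so $\|u\|_{-T-1}\le K\|u\|_{-T}$. The equation at $a$ and Lemma \ref{cone} now give $1\le KC^T\|u\|_0$.

Next, $\lambda|G(s,a)G'(s,a)|=|G(a,a)-G'(a,a)|$. The two versions have the same $A_{-1}$. Telescope from $r=-1$ by Lemma \ref{cut}. The final term is $O(\eta)$ by (P2).
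\end{proof}

\begin{lemma}\label{build}
Let $b$ be active with $\nu_b\ge e^{-CT}$. There are a rearrangement and a site $s$ as in Lemma \ref{balance} such that:
\begin{enumerate}[\rm(i)]
\item $b$ is not active at $s$, and $|\psi_b(s)|\ge e^{-C\rho}e^{2|y^*|/W}\nu_b\tau_b$, with $C$ independent of $n$;
\item the layer $T+1$ steps before $s$ has depth at least $nD/2$, and from this layer on the rearrangement agrees with a simple version.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s^\circ$, $a$ and $A_r$ realize $\tau_b$. Reflect $A_r$ in depth; it will be the main block. Its first layer is absorbing, and the Green function from $a$ has norm $\tau_b$ on that layer. We extend it to the left.

\emph{Step 1: inserting $n$ cells.} By (A3), Lemma \ref{cell} provides a cell made from a fresh sample, at least $D/2$ thick, with transmission at least $K^{-3}$. Let $f_-$ be the point mass at its entry site, and $f_+=\delta_a$.

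Apply Lemma \ref{pad}, with fresh spacers, to the right end of the cell and to the left end of the current system. Put one fresh layer $\Sigma$ between them. The thicknesses of the spacers are chosen to match the special layers. Translate the right part laterally so that $|u_-|$ and $|u_+|$ are maximal at the same site, and apply Lemma \ref{junction}.

Then use Lemma \ref{det} to replace all artificial values, except the absorption on the new first layer, by Bernoulli values. These sites become defects. We again have a system with an absorbing first layer. The norm on that layer of the Green function from $a$ has dropped by a factor at most $K^{Ck_*}$.

Repeat this $n$ times. By (A1), a slab with $k$ defects has at most $\rho_0^C(n+k)$ singular sites. So each step multiplies the bound on the number of defects by at most $\rho_0^C$. For suitable $C_1(n)$, the number stays below $k_*$ through Step 2.

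\emph{Step 2: attaching the source.} Centre the window at $y_b$. This is allowed, since $|y_b|\le CTW\le W^{3/2}$. Put $\nu=|\psi_b^0(y_b)|=e^{2|y_b|/W}\nu_b$.

Let $A_-$ be the slab $[-W/4,0]$ of $\xi^0$, let $\Sigma$ be layer $1$, and let $f_-=f_b$. By (A1), slabs of $\xi^0$ have no singular sites. Hence the last layer of $A_-$ is quiet and $\|u_-\|\le K^2\nu$.

By Lemma \ref{model}, $\psi_b^0=g_bu_-+O(\eta)$ at interior sites, where $g_b$ belongs to $\xi^0$ and is bounded by $Ke^{-c|x-y|}$. By one cone step, $|\psi^0_b|\ge c\nu$ at an interior site within distance $2$ of $y_b$. Therefore $|u_-(y)|\ge K^{-2}\nu$ for some $y\in\Sigma$ within $\rho_1$ of $y_b$.

Attach a spacer to the system from Step 1 by Lemma \ref{pad}. Translate it so that $|u_+|$ is maximal at $y$, and apply Lemmas \ref{junction} and \ref{det}. All the Bernoulli systems that arise are cylinder operators of rearrangements, so (P2) applies to them. Since $K^{Cnk_*}\le e^\rho$, one of them satisfies
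\[|g_bf_b(a)|\ge e^{-\rho}\nu\tau_b .\]
By the first bound in Lemma \ref{junction}, one of them also satisfies $|g_b(y,a)|\ge e^{-\rho}\tau_b$. By (P2), this forces $|a-y|\le CT$.

\emph{Step 3: the new barrier.} Let $u=g_bf_b$. Let $x$ maximize $|u(x)|e^{-|x-a|/\rho}$ over the sites at least $20\rho$ layers beyond $a$. By Lemma \ref{cone} and (P2), $|u(x)|\ge e^{-C\rho}\nu\tau_b$ and $|x-a|\le CT\rho$.

Insert the barrier in front of $x$, and let $u'$ be the new $g_bf_b$. By (A1), $\La_{T/2}(x)$ contains no singular site in either rearrangement. So on $\La_{T/4}(x)$ both Green functions are bounded by $Ke^{-c|x'-x''|}+e^{-cT}$. The resolvent identity gives $|u'|\le K^2|u(x)|$ on the barrier, and then
\[|u(x)|\le K^2\max_{\La_\rho(x)}|u'|+K^4e^{-c\rho}|u(x)|.\]
As before, Lemma \ref{cone} yields $s$ with $|u'(s)|\ge e^{-C\rho}\nu\tau_b$.

The site $s$ lies more than $T+20\rho$ layers beyond $s^\circ$. The old barrier is within $16\rho$ of $s^\circ$, and the copied variables are within $T/10$ of $s^\circ$. Hence $s$ is a test site and (ii) holds. By (P3), $b$ is not active at $s$. Lemma \ref{model} completes the proof of (i).
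\end{proof}

\subsection{End of the proof of Theorem \ref{shell}}
Put
\[X=\sum_{b\text{ active}}\nu_b^2\tau_b^2 .\]
By Lemmas \ref{exists} and \ref{tau}, $X\ge e^{-CT}$. For a large enough constant $C'$, the channels with $\nu_b\ge e^{-C'T}$ carry at least half of $X$.

Lemma \ref{build} assigns a rearrangement and a site $s$ to each such channel. There are at most $e^{2\rho}$ such pairs. So for one of them,
\begin{equation}\label{lower}
\|P^\perp J_s\psi\|^2\ge e^{-C\rho}e^{4|y^*|/W}X,
\end{equation}
with $C$ independent of $n$. Fix this pair.

Now let $b$ be any channel active at $s$. Consider the slab from depth $-W/4$ to the layer $T/2$ steps before $s$. It carries no variable of $\La_{T/10}(s)$. By (P5), its Green function at $z_b$ has norm at most $e^{\sqrt\rho}$. By (A1), its singular sites lie within $\rho_0$ of the at most $k_*$ defects. By (P2), $g_bf_b$ is at most $e^{-cT}\|f_b\|$ just beyond this slab.

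Apply Lemma \ref{height} with $\vartheta$ equal to the depth, and use Lemma \ref{build}(ii). For either value of $\omega_s$, we get
\[|g_bf_b|\le e^{\rho-cnD}e^{2|y^*|/W}\nu_b\]
on the two layers $T$ and $T+1$ steps before $s$.

From these layers on, the potential is that of a simple version. So $g_bf_b(s)$ is a sum, over the sites $a$ of these layers, of $G(s,a)$ times such values, up to $O(\eta)$. Here $G$ is the catalogue Green function.

The vectors $G(s,\cdot)$ and $G'(s,\cdot)$ for the two values of $\omega_s$ are proportional, so they are maximal at the same $a$. Lemmas \ref{model} and \ref{tau} therefore give
\begin{equation}\label{upper}
\sum_{b\text{ active at }s}|\psi_b(s)\psi_b'(s)|\le e^{3\rho-cnD}e^{4|y^*|/W}X+\eta .
\end{equation}
Recall that $D=c_0\varepsilon\rho$. For a large constant $n$, the bounds \eqref{lower} and \eqref{upper} contradict Lemma \ref{balance}. This proves Theorem \ref{shell}, and with it Theorems \ref{wegner} and \ref{msa}. \qed

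\section{Appendix. Proof of Theorem \ref{main}}

\begin{lemma}\label{two}
Let $L$ be large and $\dist_H(\bx,\by)\ge50L$. With probability at least $1-Ce^{-L^\kappa}$, for every $E\in[0,E^*]$ one of $\bx,\by$ is $(L,m_2/3)$-NS.
\end{lemma}

\begin{proof}
We may assume that $y_1$ is at distance at least $50L$ from $x_1$ and $x_2$. The singular energies of $\bx$ lie in a set $\cB_\bx$. This is the set $\cB$ of its model if $\bx$ is FI, and the set in \eqref{PI} otherwise. By Lemma \ref{thin}(b), we may assume that $\cB_\bx$ is thin. If $\by$ is FI, its model is independent of $\cB_\bx$, and Lemma \ref{thin}(c) applies.

If $\by$ is PI, condition on the potential outside $\La_{2L}(y_1)$. This fixes $\cB_\bx$ and the sets $\sigma_2,\cB_2$ of $y_2$. We may assume that $\cB_2$ is thin and does not contain $0$. Then $\cB_2\subset(0,E^*]$, by monotonicity of the Green function at negative energies. Also $\sigma_1\cap I\subset\cB_1$. So by \eqref{PI}, a common singular energy forces $\cB_1$ to meet the thin set $(\cB_\bx-\sigma_2)\cup(\cB_\bx-\cB_2)$. Use Lemma \ref{thin}(c) again.
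\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Almost surely there are arbitrarily large, mutually distant cubes on which $\omega=0$. Product trial functions give $[0,8d]\subset\sigma(H)$.

For spectrally almost every $E$, the equation $H\Psi=E\Psi$ has a nonzero polynomially bounded solution \cite[Section 7]{K}. Apply Lemma \ref{two} and the Borel--Cantelli lemma for each $\bx$, with $L=2^k$ and all $\by$ such that $60L\le|\by|\le120L$.

If $E\in[0,E^*]$ and $\Psi(\bx)\ne0$, then $\bx$ is singular for all large $k$. So all these $\by$ are NS, and $|\Psi(\by)|\le L^{C_\Psi}e^{-m_2L/3}$. This proves (i) and (ii), with $m^*=m_2/400$.

For (iii), let $(\Psi_l)$ be an orthonormal eigenbasis for $[0,E^*]$, and take $L=\dist_H(\bx,\by)/50$. The supremum in (iii) is at most $\sum_l|\Psi_l(\bx)\Psi_l(\by)|\le1$. On the event of Lemma \ref{two}, apply the NS inequality to one factor of each term. The Cauchy--Schwarz inequality then bounds the sum by $CL^de^{-m_2L/3}$. Taking expectations and decreasing $\kappa$ gives (iii).
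\end{proof}

\begin{thebibliography}{BCSS}
\bibitem[AW]{AW} M. Aizenman, S. Warzel, \emph{Localization bounds for multiparticle systems}, Comm. Math. Phys. 290 (2009).
\bibitem[BK]{BK} J. Bourgain, C. Kenig, \emph{On localization in the continuous Anderson--Bernoulli model in higher dimension}, Invent. Math. 161 (2005).
\bibitem[BCSS]{BCSS} A. Boutet de Monvel, V. Chulaevsky, P. Stollmann, Y. Suhov, \emph{Anderson localization for a multi-particle model with alloy-type external potential}, arXiv:1004.1300.
\bibitem[CKM]{CKM} R. Carmona, A. Klein, F. Martinelli, \emph{Anderson localization for Bernoulli and other singular potentials}, Comm. Math. Phys. 108 (1987).
\bibitem[C1]{C1} V. Chulaevsky, \emph{Fixed-energy multi-particle MSA implies dynamical localization}, arXiv:1206.1952.
\bibitem[C2]{C2} V. Chulaevsky, \emph{Density of states under non-local interactions III. $N$-particle Bernoulli--Anderson model}, arXiv:1711.03326.
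\bibitem[CS1]{CS1} V. Chulaevsky, Y. Suhov, \emph{Eigenfunctions in a two-particle Anderson tight binding model}, Comm. Math. Phys. 289 (2009).
\bibitem[CS2]{CS2} V. Chulaevsky, Y. Suhov, \emph{Multi-particle Anderson localisation: induction on the number of particles}, Math. Phys. Anal. Geom. 12 (2009).
\bibitem[CT]{CT} J.-M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973).
\bibitem[CrS]{CrS} W. Craig, B. Simon, \emph{Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices}, Comm. Math. Phys. 90 (1983).
\bibitem[DS]{DS} J. Ding, C. Smart, \emph{Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice}, Invent. Math. 219 (2020).
\bibitem[DK]{DK} H. von Dreifus, A. Klein, \emph{A new proof of localization in the Anderson tight binding model}, Comm. Math. Phys. 124 (1989).
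\bibitem[E1]{E1} T. Ekanga, \emph{On two-particle Anderson localization at low energies}, arXiv:1203.1207.
\bibitem[E2]{E2} T. Ekanga, \emph{On complete localization for the one-dimensional multi-particle Anderson--Bernoulli model with infinite range interaction}, arXiv:1705.00906.
\bibitem[ETV]{ETV} A. Elgart, M. Tautenhahn, I. Veseli\'c, \emph{Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method}, Ann. Henri Poincar\'e 12 (2011).
\bibitem[FW]{FW} M. Fauser, S. Warzel, \emph{Multiparticle localization for disordered systems on continuous space via the fractional moment method}, arXiv:1402.5832.
\bibitem[FS]{FS} J. Fr\"ohlich, T. Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. 88 (1983).
\bibitem[GK]{GK} F. Germinet, A. Klein, \emph{A comprehensive proof of localization for continuous Anderson models with singular random potentials}, J. Eur. Math. Soc. 15 (2013).
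\bibitem[I]{I} J. Z. Imbrie, \emph{Localization and eigenvalue statistics for the lattice Anderson model with discrete disorder}, arXiv:1705.01916.
\bibitem[K]{K} W. Kirsch, \emph{An invitation to random Schr\"odinger operators}, Panor. Synth\`eses 25, Soc. Math. France, 2008.
\bibitem[KN]{KN} A. Klein, S. Nguyen, \emph{Bootstrap multiscale analysis and localization for multi-particle continuous Anderson Hamiltonians}, arXiv:1311.4220.
\bibitem[LLZ]{LLZ} L. Li, S. Liu, L. Zhang, \emph{Localization near the edge for the lattice Anderson--Bernoulli model in general dimension}, arXiv:2609.30209.
\bibitem[LZ]{LZ} L. Li, L. Zhang, \emph{Anderson--Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle}, Duke Math. J. 171 (2022).
\bibitem[LSZ]{LSZ} S. Liu, Y. Shi, Z. Zhang, \emph{Anderson localization for the hierarchical Anderson--Bernoulli model on $\Z^d$}, arXiv:2604.18989.
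\end{thebibliography}
\end{document}
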